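\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\pp}{p(\cdot)}
\newcommand{\ppr}{p'(\cdot)}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\osc}{osc}

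\title[The exponents for which Muckenhoupt's theorem holds]{The exponents for which Muckenhoupt's theorem holds on weighted variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all exponents with $1<p_-\le p_+<\infty$ for which the condition $w\in A_{p(\cdot)}$ characterizes the boundedness of the Hardy--Littlewood maximal operator on $L^{p(\cdot)}_w$. This characterization was known under global log-H\"older continuity. We show that it holds, with a nonempty class of weights, if and only if $\delta(p)=0$, where the index $\delta(p)$ is obtained by counting the dyadic cubes on which $1/p(\cdot)$ oscillates. The same condition is necessary and sufficient for the corresponding theorems on singular integrals and matrix weights. Sufficiency rests on a reverse H\"older inequality for $A_{p(\cdot)}$ weights that needs no continuity of the exponent. For necessity, we repeatedly transfer the oscillation of the exponent into the weight. We also show that $\delta(p)<1$ as soon as the maximal operator is bounded for a single weight. As applications, we obtain Muckenhoupt's theorem under a M\"obius invariant integral condition, and for every exponent with gradient in $L^n(\mathbb R^n)$, $n\ge2$.
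\end{abstract}
\maketitle

\section{Introduction and main results}
Write $\avg{f}{Q}$ for the average of $f\in L^1_{\mathrm{loc}}(\R^n)$ over a cube $Q$, and let
\[
Mf(x):=\sup_{Q\ni x}\avg{|f|}{Q}
\]
be the Hardy--Littlewood maximal operator. Muckenhoupt's theorem \cite{Muc72} says that, for $1<p<\infty$, the inequality $\|wMf\|_{L^p}\le C\|wf\|_{L^p}$ can be tested on one cube at a time. The resulting $A_p$ condition also governs singular integrals \cite{CF74}.

Now let the exponent be a measurable function. We always assume that
\begin{equation}\label{eq:bounds}
1<p_-:=\essinf p\le\esssup p=:p_+<\infty,
\end{equation}
and we set
\[
\|f\|_{\pp}:=\inf\Bigl\{\lambda>0:\int_{\R^n}|f(x)/\lambda|^{p(x)}\dd x\le1\Bigr\}.
\]
A weight is a measurable function $w$ with $0<w<\infty$ almost everywhere, and $L^{\pp}_w$ is the space with norm $\|fw\|_{\pp}$. With $\ppr$ the conjugate exponent, the class $A_{\pp}$ is defined by
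\[
[w]_{A_{\pp}}:=\sup_Q\,[w]_Q<\infty,\qquad
[w]_Q:=|Q|^{-1}\|w\1_Q\|_{\pp}\|w^{-1}\1_Q\|_{\ppr}.
\]
This condition is always necessary for the boundedness of $M$ on $L^{\pp}_w$. We say that \emph{Muckenhoupt's theorem holds for $\pp$} if $A_{\pp}$ is nonempty and $M$ is bounded on $L^{\pp}_w$ for every $w\in A_{\pp}$.

Cruz-Uribe, Diening and H\"ast\"o \cite{CDH11} and Cruz-Uribe, Fiorenza and Neugebauer \cite{CFN12} proved that Muckenhoupt's theorem holds when $\pp$ is log-H\"older continuous, both locally and at infinity. The later theory of $A_{\pp}$ weights, including the reverse H\"older inequality of Cruz-Uribe and Penrod \cite{CP24} and the matrix weighted bounds of Nieraeth and Penrod \cite{NP25}, is built on the same hypothesis. Some hypothesis is needed, since Kopaliani \cite{Kop08} found an exponent with $1\in A_{\pp}$ for which $M$ is unbounded on $L^{\pp}$. On the other hand, the unweighted inequality does not require log-H\"older continuity \cite{Nek04,Ler05}. The question of what should replace it in the weighted theorem goes back to Diening and H\"ast\"o \cite{DH08}; see also \cite{CFN12}.

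For one fixed space, boundedness of $M$ is by now well understood. When $w=1$, it was characterized by Diening \cite{Die05} and, in terms of the exponent alone, by Lerner \cite{Ler23,Ler26b}. For general $w$, Gon\c{c}alves, Oikari and Roberts \cite{GOR26} showed that it amounts to $w\in A_{\pp}$ together with the existence of a \emph{compatible density} for the pair $(\pp,w)$; see Theorem~\ref{thm:GOR}. These results do not say when the $A_{\pp}$ condition suffices by itself. We answer that question here.

Let $\Qc$ be the family of concentric triples of the standard dyadic cubes. For a cube $Q$ and $t\ge0$, put
\[
\Omega_Q(t):=\frac1{|Q|^2}\int_Q\int_Q\exp\Bigl(t\Bigl|\frac1{p(x)}-\frac1{p(y)}\Bigr|\Bigr)\dd x\dd y,
\qquad
N(t,C):=\#\{Q\in\Qc:\Omega_Q(t)>C\}.
\]
Each cube counts once, whatever its size and position. The \emph{oscillation index} of $\pp$ is
\[
\delta(p):=\inf\bigl\{\kappa>0:\text{there is $C\ge1$ such that }N(t,C)\le Ce^{\kappa t}\text{ for all }t\ge0\bigr\}\in[0,\infty].
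\]
By a \emph{density} we mean a function $h$ with $\int h\le1$ and $\essinf_Qh>0$ for every cube $Q$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $\pp$ satisfy \eqref{eq:bounds}. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Muckenhoupt's theorem holds for $\pp$.
\item $\delta(p)=0$.
\item There is a density $h$ such that, for every $s>0$,
\[
\sup_Q\frac1{|Q|^2}\int_Q\int_Q\Bigl(|Q|\essinf_Qh\Bigr)^{-s\left|\frac1{p(x)}-\frac1{p(y)}\right|}\dd x\dd y<\infty.
\]
\end{enumerate}
\end{theorem}

Local log-H\"older continuity means that $|Q|^{-|1/p(x)-1/p(y)|}$ is uniformly bounded for $x,y\in Q$ \cite{Die04}. Condition (iii) shows how much of this is really needed: the pointwise bound becomes a bound on all moments, and the size of a cube may be measured by any integrable function. The presence of all moments parallels Johnson and Neugebauer's description of the pointwise multipliers of $A_p$ \cite{JN87}.

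The condition is easy to apply. For instance, Muckenhoupt's theorem holds as soon as
\begin{equation}\label{eq:mobius}
\int_{\R^n}\int_{\R^n}\exp\Bigl(-\frac{c}{|p(x)-p(y)|}\Bigr)\frac{\mathrm dx\dd y}{|x-y|^{2n}}<\infty
\quad\text{for some }c>0.
\end{equation}
This M\"obius invariant condition contains global log-H\"older continuity and allows discontinuous exponents; see Section~\ref{sec:applications}.

The same class of exponents is the exact range of the theory of singular integrals and matrix weights. A matrix weight is a measurable function $W$ with values in the real positive definite $d\times d$ matrices. As in \cite{NP25}, we write $W\in A_{\pp}$ if
\[
[W]_{A_{\pp}}:=\sup_Q|Q|^{-1}\Bigl\|\bigl\||W(x)W^{-1}(y)|\1_Q(y)\bigr\|_{\ppr,y}\1_Q(x)\Bigr\|_{\pp,x}<\infty.
\]
The Christ--Goldberg maximal function of $f:\R^n\to\R^d$ is $M_Wf(x):=\sup_{Q\ni x}\avg{|W(x)f|}{Q}$.

\begin{theorem}\label{thm:matrix}
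Let $\pp$ satisfy \eqref{eq:bounds} and $\delta(p)=0$. For every matrix weight $W\in A_{\pp}$ and every Calder\'on--Zygmund operator $T$,
\begin{equation}\label{eq:matrix}
\|M_Wf\|_{\pp}+\|WTf\|_{\pp}\le C\|Wf\|_{\pp},\qquad f\in L^\infty_c(\R^n;\R^d),
\end{equation}
where $C$ depends only on $n$, $d$, $T$, $\pp$ and an upper bound for $[W]_{A_{\pp}}$. Conversely, if the scalar class $A_{\pp}$ is nonempty and the Riesz transforms are bounded on $L^{\pp}_w$ for all $w\in A_{\pp}$, then $\delta(p)=0$.
\end{theorem}

The index also detects, up to a constant factor, whether the exponent admits any weight at all. Put $\bar p:=\max\{p_+,(p')_+\}$.

\begin{theorem}\label{thm:one-weight}
Let $\pp$ satisfy \eqref{eq:bounds}. If $\delta(p)<1/\bar p$, then $M$ is bounded on $L^{\pp}_w$ for some weight $w$. If $M$ is bounded on $L^{\pp}_w$ for some weight $w$, then $\delta(p)<1$.
\end{theorem}

Two recent ideas are close to ours. The quantity $|Q|\essinf_Qh$ is essentially the modular budget of \cite[Section~3.1]{GOR26}, and we also use the interpolation between budgets introduced there. Power averages similar to $\Omega_Q$ appear in Lerner's unweighted criterion. In particular, \cite[Lemma~3.1]{Ler26b} bounds the total measure of disjoint cubes on which they are large, and is an unweighted relative of the second half of Theorem~\ref{thm:one-weight}.

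\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects known results and gives two further descriptions of the index. The first of them shows that (ii) and (iii) are equivalent.

Section~\ref{sec:suff} treats sufficiency. The main step is a reverse H\"older inequality (Theorem~\ref{thm:RH}). The classical proof is not available, because the $A_{\pp}$ condition controls a different function on each cube. We overcome this with a martingale lemma (Lemma~\ref{lem:martingale}).

Section~\ref{sec:nec} treats necessity. If $M$ is bounded on $L^{\pp}_w$, then $we^{t/\pp}$ satisfies the Muckenhoupt condition on all but $O(e^t)$ cubes of $\Qc$. We use this to build a new $A_{\pp}$ weight that contains a fixed share of the oscillation of the exponent (Lemma~\ref{lem:transfer}). Under (i) the step can be repeated indefinitely, which forces $\delta(p)=0$.

Section~\ref{sec:applications} gives applications. In Section~\ref{sec:failure} we show that the index takes arbitrarily small positive values.

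\section{Preliminaries}\label{sec:prelim}

\subsection*{Basic definitions and notation}
\begin{itemize}
\item We write $a:=1/\pp$ and $a_Q:=\avg{a}{Q}$, and we abbreviate $\pp$ to $p$ in pointwise formulas. Null sets are ignored, and $\inf_Q$ is the essential infimum. The symbols $\lesssim$ and $\simeq$ hide constants that do not depend on the cube.
\item Cubes have sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $\D_k(Q)$ consists of its dyadic subcubes of side length $2^{-k}\ell(Q)$.
\item Every point lies in $3^n$ cubes of $\Qc$ of each size. The family $\Qc$ is closed under dyadic subdivision and is a union of $3^n$ dyadic grids; see \cite{LN19}.
\item Given a cube $R$, let $P$ be the standard dyadic cube that contains its center and has $\ell(R)/2\le\ell(P)<\ell(R)$. Put $R^*:=3P\in\Qc$. Then $R\subset R^*$ and $|R^*|\le3^n|R|$, and $R\mapsto R^*$ is injective on any family of disjoint congruent cubes.
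\item For a density $h$, put $t_Q(h):=-\log(|Q|\inf_Qh)\in[0,\infty)$.
\item We use the exponential norm $\|b\|_Q:=\inf\{\lambda>0:\avg{e^{|b|/\lambda}}{Q}\le2\}$ and the seminorm $\osc_Qb:=\inf_{c\in\R}\|b-c\|_Q$. The John--Nirenberg inequality reads $\|b-\avg{b}{Q}\|_Q\lesssim_n\|b\|_{\mathrm{BMO}}$.
\end{itemize}

\subsection*{Basic properties of variable exponent Lebesgue spaces}
We use the following standard facts \cite[Chapter~3]{DHHR11}. The modular $\int|f|^p$ lies between $\|f\|_{\pp}^{p_-}$ and $\|f\|_{\pp}^{p_+}$. H\"older's inequality holds in the form $\int|fg|\le2\|f\|_{\pp}\|g\|_{\ppr}$, and $\|f\|_{\pp}\simeq\sup\{\int|fg|:\|g\|_{\ppr}\le1\}$. The norm has the Fatou property.

The quantity $[w]_Q$ does not change when $w$ is multiplied by a constant, and it has the following further properties.

\begin{lemma}\label{lem:local}
Let $w,w_0,w_1$ be weights and let $Q$ be a cube.
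\begin{enumerate}[\upshape(a)]
\item If $\int_Qw^p+\int_Q(|Q|w)^{-p'}\le C$ with $C\ge1$, then $[w]_Q\le C^2$.
\item $[w_0^{1-\theta}w_1^\theta]_Q\le[w_0]_Q^{1-\theta}[w_1]_Q^\theta$ for $0\le\theta\le1$.
\item Both $[\min(w_0,w_1)]_Q$ and $[\max(w_0,w_1)]_Q$ are at most $[w_0]_Q+[w_1]_Q$.
\item $\avg{w_1/w_0}{Q}\avg{w_0/w_1}{Q}\le4[w_0]_Q[w_1]_Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the comparison of norm and modular. For (b), apply the classical H\"older inequality to the modulars. For (c), bound the norm of a minimum by the smaller norm and the norm of a maximum by the sum of the norms. Part (d) is H\"older's inequality, used twice.
\end{proof}

\subsection*{Preliminaries on the maximal function}
\begin{theorem}[{\cite[Theorem~1.2]{GOR26}}]\label{thm:GOR}
$M$ is bounded on $L^{\pp}_w$ if and only if $w\in A_{\pp}$ and there is a positive $h\in L^1$ with $wh^{1-a}\in A_1$ and $w^{-1}h^{a}\in A_1$.
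\end{theorem}
Here $u\in A_1$ means that $\avg{u}{Q}\lesssim\inf_Qu$. By Lerner's duality theorem \cite{Ler26a}, these conditions also imply that $M$ is bounded on $L^{\ppr}_{w^{-1}}$. We recall the Rubio de Francia algorithm: if $M$ is bounded on one of these spaces $X$ and $g\in X$, then $v:=\sum_{k\ge0}(2\|M\|)^{-k}M^k|g|$ satisfies $v\ge|g|$, $\|v\|_X\le2\|g\|_X$ and $Mv\le2\|M\|v$.

We need the classical reverse H\"older inequality in dyadic form.

\begin{lemma}\label{lem:dyadicRH}
For $K\ge1$ there are $q>1$ and $C_0\ge1$, depending only on $n$ and $K$, with the following property. If $b\in L^1(R)$ and $\avg{e^{b-\avg{b}{P}}}{P}\le K$ for all dyadic subcubes $P\subseteq R$, then $\avg{e^{q(b-\avg{b}{R})}}{R}\le C_0$.
\end{lemma}
Indeed, the dyadic maximal operator $M_P$ of $P$ satisfies $M_P(e^b)\le KM_P(e^{b/2})^2$, so that $\int_PM_P(e^b)\le4K\int_Pe^b$. This is what the proof of \cite[Theorem~2.3]{HPR12} uses.

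A family $\Sp$ of cubes is \emph{sparse} if there are disjoint sets $E_Q\subset Q$ with $|E_Q|\gtrsim_n|Q|$.

\begin{proposition}\label{prop:sparse}
Let $f\in L^\infty_c(\R^n;\R^d)$, let $T$ be a Calder\'on--Zygmund operator and let $\mathcal G\subset\Qc$ be finite. There are $O_n(1)$ sparse families $\Sp_i$ such that, for almost every $x$ and every $d\times d$ matrix $B$,
\[
|B\,Tf(x)|+\max_{Q\in\mathcal G}\avg{|Bf|}{Q}\1_Q(x)\lesssim_{n,d,T}\sum_i\sum_{Q\in\Sp_i}\avg{|Bf|}{Q}\1_Q(x).
\]
\end{proposition}
\begin{proof}
For $T$ this follows from the convex body domination of \cite[Theorem~3.4]{NPTV17}. For the maximal term we recall the known stopping argument; compare \cite{KN24}. Work in one of the $3^n$ grids, and start from each maximal cube $Q$ of $\mathcal G$ in it. Let $e_1,\dots,e_d$ be the principal axes of the John ellipsoid of the seminorm $e\mapsto\avg{|f\cdot e|}{Q}$. Then $\avg{|Bf|}{Q}\simeq_d\sum_i|Be_i|\avg{|f\cdot e_i|}{Q}$ for all $B$. The maximal dyadic cubes $R\subset Q$ with $\avg{|f\cdot e_i|}{R}>2d\avg{|f\cdot e_i|}{Q}$ for some $i$ cover at most half of $Q$. Every dyadic $P\subseteq Q$ contained in none of them has $\avg{|Bf|}{P}\lesssim_d\avg{|Bf|}{Q}$. Now iterate.
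\end{proof}

\subsection*{Preliminaries on the oscillation index}
Clearly $\delta(p')=\delta(p)$. The function $\Omega_Q$ is nondecreasing, $\Omega_Q(0)=1$, and for $s,t\ge0$ we have
\begin{gather}
\Omega_Q(t+s)\le e^s\Omega_Q(t),\qquad\Omega_Q(t)\le9^n\Omega_{Q^*}(t),\label{eq:Om1}\\
\avg{e^{t|a-a_Q|}}{Q}\le\Omega_Q(t)\le2\avg{e^{ta}}{Q}\avg{e^{-ta}}{Q}.\label{eq:Om2}
\end{gather}

\begin{lemma}\label{lem:count}
If $0\le h\in L^1$ and $\lambda>0$, then $\#\{Q\in\Qc:|Q|\inf_Qh>\lambda\}\le2\cdot3^n\|h\|_{L^1}/\lambda$.
\end{lemma}
\begin{proof}
Each such cube containing $x$ has $|Q|^{-1}<h(x)/\lambda$. Summing a geometric series gives $\sum_Q|Q|^{-1}\1_Q\le2\cdot3^nh/\lambda$. It remains to integrate.
\end{proof}

\begin{lemma}\label{lem:density}
Let $s>0$. If $\sup_Q\Omega_Q(st_Q(h))<\infty$ for some density $h$, then $\delta(p)\le1/s$. If $\delta(p)<1/s$, then such a density exists. Consequently, conditions \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main} are equivalent.
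\end{lemma}
\begin{proof}
Let $C$ be the supremum. If $\Omega_Q(t)>C$, then $t_Q(h)<t/s$. Lemma~\ref{lem:count} therefore gives $N(t,C)\lesssim e^{t/s}$.

Conversely, suppose that $N(t,C)\le Ce^{\kappa t}$ with $\kappa s<1$. For small $c\in(0,1)$,
\[
h:=c(1+|x|)^{-2n}+c\sum_{k\ge1}e^{-k}\sum_{Q\in\Qc:\ \Omega_Q(sk)>C}\frac{\1_Q}{|Q|}
\]
is a density. Let $R$ be any cube. If $\Omega_{R^*}(sk)>C$, then $t_R(h)\le k+\log(3^n/c)$. So $\Omega_{R^*}(sk)\le C$ for all integers $0\le k<t_R(h)-\log(3^n/c)$, and \eqref{eq:Om1} gives $\Omega_R(st_R(h))\lesssim1$.

Condition (iii) says that one density works for all $s$, and so it implies (ii). If $\delta(p)=0$, choose a density $h_m$ for each $s=m\in\mathbb N$ and put $h:=\sum_{m\ge1}2^{-m}h_m$. Since $t_Q(h)\le t_Q(h_m)+m$, (iii) follows from \eqref{eq:Om1}.
\end{proof}

The second description involves only the level sets of the exponent.

\begin{definition}
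A cube $Q$ is \emph{$(\tau,\varepsilon)$-split} if, for some number $m$, both $Q\cap\{a\le m\}$ and $Q\cap\{a\ge m+\varepsilon\}$ have measure at least $\tau|Q|$. Let $\nu(\tau,\varepsilon)$ be the number of such cubes in $\Qc$, and put
\[
\beta(\tau):=\limsup_{\varepsilon\to0}\varepsilon\log^+\nu(\tau,\varepsilon).
\]
\end{definition}

\begin{lemma}\label{lem:split}
For $0<\tau\le4^{-n-3}$ we have $\delta(p)\le4\beta(\tau)/\log(1/\tau)$. Moreover, $\delta(p)=0$ if and only if $\beta(\tau)=o(\log(1/\tau))$ as $\tau\to0$.
\end{lemma}
\begin{proof}
We follow the John--Str\"omberg argument \cite{Str79}, allowing exceptional cubes. We may assume that $\beta(\tau)<\infty$. Given a large $t$, define $\varepsilon$ by $e^{t\varepsilon}=\tau^{-1/4}$ and put $\nu:=\nu(\tau,\varepsilon)$. Let $m_R$ be a median of $a$ on $R$.

If $R$ is not split, then $R\cap\{|a-m_R|\ge\varepsilon\}$ has measure less than $2\tau|R|$. Select the maximal dyadic $R'\subset R$ in which this set has proportion greater than $2^{-n-2}$. Their total measure is at most $2^{n+3}\tau|R|\le\tau^{1/2}|R|$. The proportion in each of them is at most $1/4$, so $|m_{R'}-m_R|\le\varepsilon$. On the rest of $R$ we have $|a-m_R|<\varepsilon$.

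Start from $Q\in\Qc$ and iterate, stopping at split cubes. If $U$ is the union of all split dyadic subcubes of $Q$, we obtain
\[
\frac1{|Q|}\int_{Q\setminus U}e^{t|a-m_Q|}\le\sum_{k\ge0}\tau^{-(k+1)/4}\tau^{k/2}=:C_\tau.
\]
Hence $\Omega_Q(t)\le(C_\tau+1)^2$ unless $|U|>e^{-t}|Q|$. In the latter case $Q$ contains a split cube $R\in\Qc$ with $|Q|<\nu e^t|R|$. Counting these $Q$ for each $R$ gives
\[
N\bigl(t,(C_\tau+1)^2\bigr)\lesssim\nu\,(1+t+\log^+\nu).
\]
Since $\log^+\nu\le(4\beta(\tau)/\log(1/\tau)+o(1))t$, the first assertion follows. Bounded values of $t$ play no role, because $N(t,C)=0$ when $e^t\le C$.

For the second assertion it remains to note that a split cube has $\Omega_Q(t)\ge\tau^2e^{t\varepsilon}$. Thus the bound $N(t,C)\le Ce^{\kappa t}$ implies $\beta(\tau)\le\kappa\log(2C/\tau^2)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:matrix} and \ref{thm:one-weight}}

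\subsection{Sufficiency}\label{sec:suff}
We begin by constructing one weight. This proves the first half of Theorem~\ref{thm:one-weight}, and shows that $A_{\pp}$ is nonempty when $\delta(p)=0$.

\begin{proposition}\label{prop:exists}
Let $h$ be a density with $h^{1/2}\in A_1$ and $\sup_Q\Omega_Q(\bar p\,t_Q(h))<\infty$. Then $M$ is bounded on $L^{\pp}_w$ for $w=h^{a-1/2}$. Such a density exists if $\delta(p)<1/\bar p$.
\end{proposition}
\begin{proof}
We have $wh^{1-a}=w^{-1}h^a=h^{1/2}$, so by Theorem~\ref{thm:GOR} we need only check that $w\in A_{\pp}$. Fix $Q$, and put $t:=t_Q(h)$ and $u:=(h/\inf_Qh)^{1/2}$. Then $u\ge1$ on $Q$ and $\avg{u}{Q}\lesssim1$. The weight $w$ is a constant multiple of $w_Q:=u^{2a-1}|Q|^{-a}e^{-t(a-a_Q)}$, and
\[
|Q|w_Q^p=u^{2-p}e^{-pt(a-a_Q)},\qquad |Q|(|Q|w_Q)^{-p'}=u^{2-p'}e^{p't(a-a_Q)}.
\]
For $q\in\{p,p'\}$ and $y\ge1$ we have $u^{2-q}y^q\le u+y^{\bar p}$ on $Q$. This is clear if $q\ge2$, and if $q<2$ the left side is the geometric mean $u^{2-q}(y^{q'})^{q-1}$. Take $y=e^{t|a-a_Q|}$. Then \eqref{eq:Om2} and Lemma~\ref{lem:local}(a) give $[w]_Q\lesssim1$.

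If $\delta(p)<1/\bar p$, take $h_0$ from Lemma~\ref{lem:density} with $s=\bar p$. Let $v$ be the Rubio de Francia majorant of $h_0^{1/2}$ in $L^2$. Then $h:=v^2/4\ge h_0/4$ has the required properties.
\end{proof}

For $w\in A_{\pp}$ and a cube $Q$, define
\[
\psi_Q:=|Q|\Bigl(\frac{w}{\|w\1_Q\|_{\pp}}\Bigr)^{p},\qquad\text{so that }\avg{\psi_Q}{Q}=1.
\]
The key to sufficiency is the following reverse H\"older inequality. For log-H\"older exponents, a version in terms of norms is the main result of \cite{CP24}.

\begin{theorem}\label{thm:RH}
Let $\delta(p)=0$ and $w\in A_{\pp}$. There are $r>1$ and $C$, depending only on $n$, $\pp$ and an upper bound for $[w]_{A_{\pp}}$, such that $\avg{\psi_Q^r}{Q}\le C$ for every cube $Q$.
\end{theorem}

We postpone its proof and first deduce \eqref{eq:matrix}. The case $d=1$, together with the Fatou property and Proposition~\ref{prop:exists}, gives the implication (ii)$\Rightarrow$(i) of Theorem~\ref{thm:main}.

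\begin{proof}[Proof of \eqref{eq:matrix}]
We use reducing matrices as in \cite{Gol03,NP25}. By John's theorem there are positive definite matrices $A_Q,B_Q$ with
\[
|A_Qe|\simeq\bigl\||We|\1_Q\bigr\|_{\pp},\qquad|B_Qe|\simeq\bigl\||W^{-1}e|\1_Q\bigr\|_{\ppr},\qquad e\in\R^d.
\]
Computing matrix norms column by column gives $[W]_{A_{\pp}}\simeq\sup_Q|A_QB_Q|/|Q|$. Thus the functions
\[
U_Q:=|WA_Q^{-1}|,\qquad V_Q:=|Q|^{-1}|W^{-1}A_Q|
\]
satisfy $\|U_Q\1_Q\|_{\pp}+\|V_Q\1_Q\|_{\ppr}\lesssim1$. Since $|A_Qe|\le|Q|V_Q|We|$, the scalar weights $|We|$, $e\ne0$, belong to $A_{\pp}$ uniformly. By symmetry, the weights $|W^{-1}e|$ belong to $A_{\ppr}$ uniformly. Theorem~\ref{thm:RH}, applied to each column, gives $r>1$ with
\begin{equation}\label{eq:UV}
\bigl\langle(|Q|U_Q^p)^r\bigr\rangle_Q+\bigl\langle(|Q|V_Q^{p'})^r\bigr\rangle_Q\lesssim1.
\end{equation}

Put $F:=|Wf|$, so that $\avg{|W(x)f|}{Q}\le U_Q(x)\int_QV_QF$. By Proposition~\ref{prop:sparse}, the Fatou property and duality, it suffices to prove that
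\begin{equation}\label{eq:form}
\sum_{Q\in\Sp}\int_QV_QF\int_QU_QG\lesssim1
\end{equation}
whenever $\Sp$ is sparse, $G\ge0$, $\int F^p\le1$ and $\int G^{p'}\le1$.

Let $h$ be the density in (iii), and put $H:=F^p+G^{p'}+h$. Choose $\sigma<1$ so close to $1$ that $\theta:=1/\sigma-1/(r'\bar p)<1$, and set
\[
\lambda_Q:=|Q|\avg{H^\sigma}{Q}^{1/\sigma}.
\]
Then $|Q|\inf_Qh\le\lambda_Q\le3$, and hence $|\log\lambda_Q|\le t_Q(h)+\log3$.

Fix $Q$. Put $\psi:=|Q|V_Q^{p'}$, $Y:=|Q|H/\lambda_Q$ and $Z:=1+\psi^r+Y^\sigma$. By \eqref{eq:UV}, $\avg{Z}{Q}\lesssim1$. Since $1-a\ge1/\bar p$, we have $\psi^{1-a}Y^a\le Z^{(1-a)/r+a/\sigma}\le Z^\theta$. Therefore H\"older's inequality, \eqref{eq:Om2} and (iii) give
\[
\int_QV_QF\le\avg{\psi^{1-a}Y^a\lambda_Q^a}{Q}
\le\lambda_Q^{a_Q}\avg{Z}{Q}^\theta\,\Omega_Q\Bigl(\frac{|\log\lambda_Q|}{1-\theta}\Bigr)^{1-\theta}\lesssim\lambda_Q^{a_Q}.
\]
In the same way, $\int_QU_QG\lesssim\lambda_Q^{1-a_Q}$. The sum in \eqref{eq:form} is thus at most a constant times
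\[
\sum_{Q\in\Sp}\lambda_Q\lesssim\sum_{Q\in\Sp}\int_{E_Q}M(H^\sigma)^{1/\sigma}\lesssim\int H\le3.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:RH}}
The $A_{\pp}$ condition gives a reverse Jensen inequality for $\psi_Q$ on $Q$ itself. On a subcube $R\in\D_k(Q)$, however, it gives such an inequality for $\psi_Qe^{sp}$, where $s\simeq k$. The next lemma removes this drift. What matters is that $\Lambda$ does not depend on $D$.

Fix a cube $Q$. Let $\E_k$ be the conditional expectation with respect to $\D_k(Q)$, and write $f_k:=\E_kf$.

\begin{lemma}\label{lem:martingale}
For $K\ge1$ there is $\Lambda=\Lambda(n,K)$ with the following property. Let $f,g\in L^1(Q)$ and $D\ge1$. Let $s_k$ be constant on each cube of $\D_k(Q)$, with $s_0=0$ and $|s_{k+1}-s_k|\le1$. Suppose that, for all $k\ge0$,
\begin{align}
\E_k\exp\bigl(f-f_k+s_k(g-g_k)\bigr)&\le K,\label{eq:H1}\\
\E_k\exp\bigl(\Lambda(k+1)|g-g_k|\bigr)&\le D.\label{eq:H2}
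\end{align}
Then $\E_0e^{r(f-f_0)}\le C$, where $r>1$ and $C$ depend only on $n$, $K$ and $D$.
\end{lemma}
\begin{proof}
By Jensen's inequality, the hypotheses remain true for $(f_m,g_m)$ in place of $(f,g)$, for every $m$. By Fatou's lemma we may therefore assume that $f$ and $g$ are constant on the cubes of some generation. Let $q$ and $C_0$ be given by Lemma~\ref{lem:dyadicRH} for the constant $2K$. Write $q=\sigma^3$ and put $\Lambda:=2\sigma\sigma'$.

\emph{Step 1.} We claim that there is $C_1=C_1(n,K,D)\ge1$ such that
\begin{equation}\label{eq:block}
\E_ke^{\sigma(f_m-f_k)}\le C_1,\qquad k\le m\le2k+1.
\end{equation}
Choose $c>0$ with $c\sigma'\le1$ and $D^c\le2$. Suppose first that $m-k\le c(k+1)$, and put $b:=(f_m+s_kg_m)/\sigma$. For $k\le j\le m$ we have $|s_k-s_j|\le c(j+1)$, and so
\[
b-b_j\le\sigma^{-1}\bigl(f_m-f_j+s_j(g_m-g_j)\bigr)+c(j+1)|g_m-g_j|.
\]
The inequalities of H\"older and Jensen give $\E_je^{b-b_j}\le K^{1/\sigma}D^c\le2K$. This bound is trivial for $j>m$. Lemma~\ref{lem:dyadicRH}, applied on each cube of $\D_k(Q)$, yields
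\[
\E_k\exp\bigl(\sigma^2(f_m-f_k+s_k(g_m-g_k))\bigr)\le C_0.
\]
Since $|s_k|\le k$ and $\sigma\sigma'\le\Lambda$, another application of H\"older's inequality gives $\E_ke^{\sigma(f_m-f_k)}\le C_0D$.

For a single step, \eqref{eq:H1} and \eqref{eq:H2} give the pointwise bound $e^{f_{k+1}-f_k}\le4^nKD$. Any range $[k,m]$ as in \eqref{eq:block} splits into at most $2/c+1$ consecutive ranges of length at most $\max\{1,c(k+1)\}$. Successive conditioning proves \eqref{eq:block}.

\emph{Step 2.} Let $A:=\max_k\|\E_ke^{f-f_k}\|_\infty$, which is finite. Fix $k$, and for $i\ge0$ put
\[
k_i:=2^i(k+1)-1,\qquad Z_i:=2^{i+1}s_k(g_{k_{i+1}}-g_{k_i}).
\]
Then $|Z_i|\le2(k_i+1)|g_{k_{i+1}}-g_{k_i}|$ and $2\sigma'\le\Lambda$. So \eqref{eq:block}, \eqref{eq:H2} and H\"older's inequality give
\[
\E_{k_i}\exp(f_{k_{i+1}}-f_{k_i}-Z_i)\le C_1D.
\]
Conditioning successively at the generations $k_{i+1},k_i,\dots,k_0$, we obtain
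\begin{equation}\label{eq:Zi}
\E_ke^{f-f_k-Z_i}\le ADC_1^{i+1}.
\end{equation}
Now $s_k(g-g_k)=\sum_i2^{-i-1}Z_i$, with finitely many nonzero terms. Hence $f-f_k$ is the convex combination
\[
f-f_k=\frac12\bigl(f-f_k+s_k(g-g_k)\bigr)+\sum_{i\ge0}2^{-i-2}(f-f_k-Z_i).
\]
By H\"older's inequality, \eqref{eq:H1} and \eqref{eq:Zi},
\[
\E_ke^{f-f_k}\le K^{1/2}\prod_{i\ge0}\bigl(ADC_1^{i+1}\bigr)^{2^{-i-2}}=(KAD)^{1/2}C_1.
\]
It follows that $A\le KDC_1^2$, and Lemma~\ref{lem:dyadicRH} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
Write $[w]:=[w]_{A_{\pp}}$ and $S_Q:=-\log\|w\1_Q\|_{\pp}$. We first record two consequences of the $A_{\pp}$ condition.

For $E\subset Q$, H\"older's inequality gives
\[
\frac{\|w\1_E\|_{\pp}}{\|w\1_Q\|_{\pp}}\ge\frac{|E|}{2[w]|Q|}.
\]
Let $R\in\D_1(Q)$. The choice $E=R$ bounds $S_R-S_Q$ from above. The choice $E=Q\setminus R$ gives $|Q|^{-1}\int_R\psi_Q\le1-(4[w])^{-p_+}$, which bounds it from below. Thus there are constants $0<c_1\le1\le c_2$ such that
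\begin{equation}\label{eq:doubling}
c_1\le S_R-S_Q\le c_2,\qquad R\in\D_1(Q).
\end{equation}

Next, let $\psi_Q'$ be the function $\psi_Q$ formed with $w^{-1}$ and $\ppr$. Then $\psi_Q^a(\psi_Q')^{1-a}=1/[w]_Q$, so $-\log\psi_Q\le p_+([w]+\psi_Q')$. Consequently $\log\psi_Q\in L^1(Q)$ and
\begin{equation}\label{eq:jensen}
\avg{\psi_Q}{Q}\exp(-\avg{\log\psi_Q}{Q})\le K:=e^{p_+([w]+1)}.
\end{equation}

Now fix $Q$. Put $f:=\log\psi_Q$ and $g:=c_2p$, and let $s_k:=(S_R-S_Q)/c_2$ on $R\in\D_k(Q)$. On such a cube,
\begin{equation}\label{eq:rescale}
\psi_Q=2^{nk}e^{-(S_R-S_Q)p}\psi_R.
\end{equation}
So $f+s_kg-\log\psi_R$ is constant on $R$, and \eqref{eq:jensen} gives \eqref{eq:H1}.

Let $\Lambda$ be as in Lemma~\ref{lem:martingale}, and put $\Lambda_1:=\Lambda c_2p_+^2$. Call $R\in\D_k(Q)$ \emph{bad} if $\Omega_R(\Lambda_1(k+1))>D$, where $D$ is still to be chosen. Since $|p(x)-p(y)|\le p_+^2|a(x)-a(y)|$, inequality \eqref{eq:H2} holds on every cube that is not bad.

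Because $\delta(p)=0$, there is $C$ with $N(t,C)\le C\exp(c_1t/(3\Lambda_1))$. If $D\ge9^nC$, then by \eqref{eq:Om1} at most $Ce^{c_1(k+1)/3}$ cubes of $\D_k(Q)$ are bad. None is bad if $e^{\Lambda_1(k+1)}\le D$. We can therefore fix $D$, independently of $Q$, so that
\begin{equation}\label{eq:few}
\sum_{k\ge0}e^{-c_1k/2}\,\#\{R\in\D_k(Q):R\text{ is bad}\}\le\frac12.
\end{equation}
Let $\B(Q)$ be the family of maximal bad cubes, and let $G(Q)$ be the part of $Q$ that they do not cover. By \eqref{eq:few}, $|G(Q)|\ge|Q|/2$.

On each cube of $\B(Q)$, replace $f$ and $g$ by their averages. The new functions satisfy \eqref{eq:H1} and \eqref{eq:H2} on every dyadic subcube of $Q$. This is trivial inside a cube of $\B(Q)$, and follows from Jensen's inequality otherwise. Since $f_0\le0$, Lemma~\ref{lem:martingale} gives
\begin{equation}\label{eq:good-part}
\frac1{|Q|}\int_{G(Q)}\psi_Q^r\le C_2,
\end{equation}
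with $r>1$ and $C_2$ independent of $Q$. We may decrease $r$ so that $2^{n(r-1)}\le e^{c_1/2}$. By \eqref{eq:doubling} and \eqref{eq:rescale}, we then have
\begin{equation}\label{eq:bad-part}
|Q|^{-1}\psi_Q^r\le e^{-c_1k/2}|R|^{-1}\psi_R^r\qquad\text{on }R\in\D_k(Q).
\end{equation}

Finally, define $G_0(Q):=\emptyset$ and $G_{m+1}(Q):=G(Q)\cup\bigcup_{R\in\B(Q)}G_m(R)$. These sets increase, and $|Q\setminus G_m(Q)|\le2^{-m}|Q|$. By \eqref{eq:few}, \eqref{eq:good-part} and \eqref{eq:bad-part}, the numbers $I_m:=\sup_Q|Q|^{-1}\int_{G_m(Q)}\psi_Q^r$ satisfy $I_{m+1}\le C_2+I_m/2$. Hence $I_m\le2C_2$ for all $m$, and the theorem follows by monotone convergence.
\end{proof}

\subsection{Necessity}\label{sec:nec}
We first describe how a weight for which $M$ is bounded can be perturbed.

\begin{lemma}\label{lem:good}
Let $M$ be bounded on $L^{\pp}_w$. There are a density $h\gtrsim(1+|x|)^{-2n}$ and constants $C,\eta>0$ such that, for every cube $Q$,
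\begin{enumerate}[\upshape(a)]
\item $0\le\avg{\log h}{Q}-\log\inf_Qh\le C$;
\item $[we^{ta}]_Q+\Omega_Q(t)\le C$ for $0\le t\le(1+\eta)t_Q(h)$;
\item $[we^b]_Q\le C$ whenever $\osc_Qb\le\eta$.
\end{enumerate}
\end{lemma}
By Lemma~\ref{lem:density}, part (b) gives $\delta(p)\le1/(1+\eta)$. So this lemma completes the proof of Theorem~\ref{thm:one-weight}.
\begin{proof}
Take $h$ from Theorem~\ref{thm:GOR}, multiplied by a constant so that $\int h\le1$. The weights $u:=wh^{1-a}$ and $v:=w^{-1}h^a$ remain in $A_1$, and $h=uv$ and $w=u^av^{a-1}$. Every $A_1$ weight dominates a multiple of $(1+|x|)^{-n}$, which gives the lower bound on $h$. With $u_Q:=\inf_Qu$ and $v_Q:=\inf_Qv$, part (a) follows from
\[
u_Qv_Q\le\inf_Qh\le\exp\avg{\log h}{Q}\le\avg{u}{Q}\avg{v}{Q}\lesssim u_Qv_Q.
\]

Put $t_Q:=t_Q(h)$ and $w_Q:=v_Qwe^{t_Qa}$. Then $w_Q\simeq(u/u_Q)^a(v/v_Q)^{a-1}|Q|^{-a}$, and so on $Q$ we have
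\begin{equation}\label{eq:wQ}
|Q|w_Q^p\lesssim u/u_Q,\qquad|Q|(|Q|w_Q)^{-p'}\lesssim v/v_Q.
\end{equation}
Thus $[we^{t_Qa}]_Q\lesssim1$. Lemma~\ref{lem:local}(d) and \eqref{eq:Om2} give $\Omega_Q(t_Q)\lesssim1$.

By the classical reverse H\"older inequality, the right sides of \eqref{eq:wQ} have bounded $L^r$ averages on $Q$ for some $r>1$. If $\eta r'\bar p\le1$, then H\"older's inequality shows that Lemma~\ref{lem:local}(a) also applies to $w_Qe^{\eta t_Q(a-a_Q)}$. Hence $[we^{(1+\eta)t_Qa}]_Q\lesssim1$. Part (b) now follows from Lemma~\ref{lem:local}(b) and (d).

For (c), let $\|g\|_{L^{\ppr}_{w^{-1}}}\le1$, and let $\omega$ be the Rubio de Francia majorant of $g$ in this space. It satisfies a reverse H\"older inequality with an exponent $r_1>1$ and a constant that do not depend on $g$. If $\|b\|_Q\le1/r_1'$, then
\[
\int_Qe^{|b|}|g|\le|Q|\avg{e^{r_1'|b|}}{Q}^{1/r_1'}\avg{\omega^{r_1}}{Q}^{1/r_1}\lesssim\int_Q\omega\lesssim\|w\1_Q\|_{\pp}.
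\]
So $\|we^{|b|}\1_Q\|_{\pp}\lesssim\|w\1_Q\|_{\pp}$. The same argument applies to $(\ppr,w^{-1})$, and (c) follows after decreasing $\eta$.
\end{proof}

The next lemma will supply cutoff functions.

\begin{lemma}\label{lem:separate}
Let $J\ge2$ be an integer. Every family of at least $2\cdot15^nJ^9$ cubes of $\Qc$ contains a subfamily $\F$ of $J$ cubes for which there is a function $g$ with $\|g\|_{\mathrm{BMO}}\le C_n$ and
\[
\avg{g}{P}\le\log\frac1{|P|}+C_n\quad\text{for all cubes }P,\qquad
\avg{g}{Q}\ge\log\frac1{|Q|}\quad\text{for }Q\in\F.
\]
\end{lemma}
\begin{proof}
Put $k(P,Q):=|P\cap Q|(|P||Q|)^{-1/2}\le1$. Call $Q$ and $Q'$ neighbors if $k(P,Q)>1/J$ and $k(P,Q')>1/J$ for some cube $P$. In that case $|Q'|\ge J^{-4}|Q|$ and $Q'\subset5J^{4/n}Q$. So $Q$ has at most $2\cdot15^nJ^8$ neighbors in $\Qc$, itself included. Choose greedily a family $\F$ of $J$ cubes, no two of which are neighbors.

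The function $f:=\sum_{Q\in\F}|Q|^{-1/2}\1_Q$ then satisfies, for every cube $P$,
\[
\avg{f}{P}=|P|^{-1/2}\sum_{Q\in\F}k(P,Q)\le2|P|^{-1/2}.
\]
Put $g:=2\log Mf$. The BMO bound is the theorem of Coifman and Rochberg \cite{CR80}, and the lower bound is clear. On $P$ we have $Mf\le M(f\1_{3P})+2|P|^{-1/2}$. Kolmogorov's inequality gives $\avg{(Mf)^{1/2}}{P}\lesssim|P|^{-1/4}$, and the upper bound follows from Jensen's inequality.
\end{proof}

\subsection*{The test cubes}
From now on suppose that $\delta(p)>0$. Fix $0<\kappa<\delta(p)$ and put $\gamma:=\kappa/400$. Let $h_*$ be a density that is a multiple of $(1+|x|)^{-2n}$.

Let $j$ be a large integer. By Lemma~\ref{lem:split} there are arbitrarily small $\varepsilon$ with $\nu(e^{-j},\varepsilon)\ge e^{\kappa j/(4\varepsilon)}$. For each split cube, round its threshold $m\in(0,1)$ up to a multiple of $\varepsilon/2$. If $\varepsilon$ is small, then at least $e^{\kappa j/(5\varepsilon)}$ cubes share the same rounded value $m_j$. Put $t_j:=2\gamma j/\varepsilon$, so that this number of cubes is $e^{40t_j}$. Apply Lemma~\ref{lem:separate} to them with $J=\lceil e^{3t_j}\rceil$. We obtain a family $\F_j\subset\Qc$ and a function $g_j$ as in that lemma, with $\#\F_j\ge e^{3t_j}$. The function
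\[
\Phi_j:=\min\{t_j(a-m_j)_+,\gamma j\}
\]
satisfies
\begin{equation}\label{eq:test}
|Q\cap\{\Phi_j=0\}|\ge e^{-j}|Q|,\qquad|Q\cap\{\Phi_j=\gamma j\}|\ge e^{-j}|Q|,\qquad Q\in\F_j.
\end{equation}
We make these choices recursively, with $\varepsilon$ so small at each step that
\begin{equation}\label{eq:growth}
t_j\ge j2^j,\qquad t_{j+1}\ge2^jt_j,\qquad t_{j+1}\ge j+\max_{Q\in\F_j}t_Q(h_*).
\end{equation}
None of these objects depends on a weight.

\begin{lemma}\label{lem:transfer}
Let $M$ be bounded on $L^{\pp}_w$ and let $\xi>0$. There is a function $\phi$ with $we^{\phi/2}\in A_{\pp}$ such that, as $j\to\infty$,
\[
\#\{Q\in\F_j:\osc_Q(\phi-\Phi_j)>\xi\}=O(e^{2t_j}).
\]
\end{lemma}
\begin{proof}
Take $h$ and $\eta$ from Lemma~\ref{lem:good}, and write $t_Q:=t_Q(h)$. Constants may depend on $w$ and $\gamma$, but not on $j$ or $Q$.

By Lemmas~\ref{lem:good}(a) and~\ref{lem:separate}, the functions $b_j:=g_j-\log h$ are uniformly in BMO, and
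\[
\avg{b_j}{Q}\le t_Q+C\quad\text{for all }Q,\qquad\avg{b_j}{Q}\ge t_Q-C\quad\text{for }Q\in\F_j.
\]
Let $\Theta_j$ equal $0$ on $(-\infty,t_j]$ and $\gamma j$ on $[2t_j,\infty)$, and be affine in between. Its Lipschitz constant is at most $\gamma2^{-j}$. Put $\chi_j:=\Theta_j(b_j)$. The John--Nirenberg inequality gives $\|\chi_j-\Theta_j(\avg{b_j}{Q})\|_Q\lesssim2^{-j}$, and therefore
\begin{alignat}{2}
\osc_Q\chi_j&\lesssim2^{-j}&\qquad&\text{for all }Q,\label{eq:chi1}\\
\|\chi_j\|_Q&\lesssim2^{-j}&&\text{if }t_Q\le t_j,\label{eq:chi2}\\
\|\gamma j-\chi_j\|_Q&\lesssim2^{-j}&&\text{if }Q\in\F_j\text{ and }t_Q\ge2t_j.\label{eq:chi3}
\end{alignat}
For a large $j_0$, define
\[
\phi_j:=\min\{t_j(a-m_j)_+,\chi_j\},\qquad\phi:=\sum_{j\ge j_0}\phi_j.
\]

Fix a cube $Q$. If $t_Q\le t_j$, then $\|\phi_j\|_Q\lesssim2^{-j}$ by \eqref{eq:chi2}. In particular, the series converges almost everywhere. If $t_Q>t_{j+1}$, we use the bound $\osc_Qa\lesssim1/t_Q$, which follows from Lemma~\ref{lem:good}(b) and \eqref{eq:Om2}. Together with \eqref{eq:growth} and \eqref{eq:chi1} it gives
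\[
\osc_Q\phi_j\le t_j\osc_Qa+\osc_Q\chi_j\lesssim2^{-j}.
\]
There remains at most one index $j\ge j_0$, namely the one with $t_j<t_Q\le t_{j+1}$. Put $\phi_Q:=\phi_j$ for this index, and $\phi_Q:=0$ if there is none. We fix $j_0$ so large that, for all $Q$,
\begin{equation}\label{eq:rest}
\osc_Q(\phi-\phi_Q)\le\min\{\eta,\xi/2\},\qquad\osc_Q\chi_j\le\eta\quad(j\ge j_0).
\end{equation}

For the remaining index $j$ we have
\[
we^{\phi_j}=\min\bigl\{\max\{w,we^{t_j(a-m_j)}\},\,we^{\chi_j}\bigr\}.
\]
Since $t_j<t_Q$, Lemma~\ref{lem:local}(c) and Lemma~\ref{lem:good}(b),(c) give
\[
[we^{\phi_j}]_Q\le[w]_Q+[we^{t_ja}]_Q+[we^{\chi_j}]_Q\lesssim1.
\]
Thus $[we^{\phi_Q}]_Q\lesssim1$ in all cases. By Lemma~\ref{lem:local}(b), \eqref{eq:rest} and Lemma~\ref{lem:good}(c),
\[
[we^{\phi/2}]_Q\le[we^{\phi_Q}]_Q^{1/2}[we^{\phi-\phi_Q}]_Q^{1/2}\lesssim1.
\]
So $we^{\phi/2}\in A_{\pp}$.

Finally, let $j$ be large and $Q\in\F_j$. Since $h\gtrsim h_*$, \eqref{eq:growth} gives $t_Q\le t_{j+1}$. By Lemma~\ref{lem:count}, all but $O(e^{2t_j})$ of these cubes have $t_Q\ge2t_j$. For such a cube $\phi_Q=\phi_j$, and $|\phi_j-\Phi_j|\le\gamma j-\chi_j$. Hence \eqref{eq:chi3} and \eqref{eq:rest} give $\osc_Q(\phi-\Phi_j)\le\xi$.
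\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}; necessity]
Suppose that (i) holds and $\delta(p)>0$. Fix an integer $L>8/\gamma$ and a weight $w_0\in A_{\pp}$. By (i), Lemma~\ref{lem:transfer} applies to every weight in $A_{\pp}$. Use it $L$ times with $\xi=1/L$ to obtain weights
\[
w_l=w_{l-1}e^{\phi^{(l)}/2}\in A_{\pp},\qquad l=1,\dots,L.
\]
Since $\#\F_j\ge e^{3t_j}$, for every large $j$ there is a cube $Q\in\F_j$ with $\osc_Q(\phi^{(l)}-\Phi_j)\le1/L$ for all $l$. On this cube,
\[
\log(w_L/w_0)=\tfrac L2\Phi_j+b+c,
\]
where $c$ is a constant and $\|b\|_Q\le1$. By \eqref{eq:test}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:local}(d),
\[
e^{(L\gamma/4-2)j}\le\avg{e^{L\Phi_j/4}}{Q}\avg{e^{-L\Phi_j/4}}{Q}
\le\bigl(\avg{w_L/w_0}{Q}\avg{w_0/w_L}{Q}\bigr)^{1/2}\avg{e^{|b|}}{Q}
\le4[w_0]_{A_{\pp}}^{1/2}[w_L]_{A_{\pp}}^{1/2}.
\]
The left side tends to infinity with $j$, which is a contradiction.
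\end{proof}

The converse part of Theorem~\ref{thm:matrix} follows at once. Indeed, by a theorem of Rutsky (see \cite[Theorem~1.2]{Nie26}), $M$ is bounded on every Banach function space with the Fatou property on which the Riesz transforms are bounded.

\section{Applications and examples}\label{sec:applications}
We now extract concrete conditions from Theorem~\ref{thm:main}. Part (b) below contains the theorem of \cite{CDH11,CFN12}, with log-H\"older decay relaxed to the condition of Nekvinda \cite{Nek04}.

\begin{theorem}\label{thm:examples}
Let $\pp$ satisfy \eqref{eq:bounds}. Muckenhoupt's theorem holds for $\pp$ in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item Condition \eqref{eq:mobius} holds.
\item $|p(x)-p(y)|\le C/\log(e+1/|x-y|)$ for all $x,y$, and $\int e^{-C/|p(x)-p_\infty|}\dd x<\infty$, for some constants $C$ and $p_\infty$.
\item $p(x)=\alpha(\log|x|)$, where $\alpha$ has a weak derivative in $L^q(\R)$ for some $n<q<\infty$.
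\item $n\ge2$ and $\nabla p\in L^n(\R^n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mu(\varepsilon)$ be the measure of $\{(x,y):|p(x)-p(y)|\ge\varepsilon\}$ with respect to $|x-y|^{-2n}\dd x\dd y$. Condition \eqref{eq:mobius} is equivalent to the bound $\mu(\varepsilon)\lesssim e^{c/\varepsilon}$ for some $c$.

(a) We have $\sum_{Q\in\Qc}|Q|^{-2}\1_Q(x)\1_Q(y)\lesssim|x-y|^{-2n}$, and hence $\tau^2\nu(\tau,\varepsilon)\lesssim\mu(\varepsilon)$. So $\beta(\tau)\le c$ for every $\tau$, and Lemma~\ref{lem:split} gives $\delta(p)=0$.

(b) If $|p(x)-p(y)|\ge\varepsilon$, then $|x-y|\ge e^{-C/\varepsilon}$, and $x$ or $y$ lies in $\{|p-p_\infty|\ge\varepsilon/2\}$. This set has measure $O(e^{2C/\varepsilon})$. Thus $\mu(\varepsilon)\lesssim e^{(n+2)C/\varepsilon}$, and (a) applies.

(c) The substitution $y=|x|z$, rotation invariance and the bound $\|\alpha(\cdot+s)-\alpha\|_{L^q}\le|s|\|\alpha'\|_{L^q}$ give
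\[
\int_{\R^n}\int_{\R^n}\frac{|p(x)-p(y)|^q}{|x-y|^{2n}}\dd x\dd y\lesssim\|\alpha'\|_{L^q}^q\int_{\R^n}\frac{\bigl|\log|z|\bigr|^q}{|z-e_1|^{2n}}\dd z<\infty.
\]
So $\mu(\varepsilon)\lesssim\varepsilon^{-q}$, and (a) applies again.

(d) On a $(\tau,\varepsilon)$-split cube, Poincar\'e's inequality gives
\[
\tau\varepsilon/2\le\avg{|a-a_Q|}{Q}\lesssim\bigl(|Q|\inf_Q(M|\nabla a|)^n\bigr)^{1/n}.
\]
By Lemma~\ref{lem:count}, $\nu(\tau,\varepsilon)\lesssim(\tau\varepsilon)^{-n}$. Hence $\beta(\tau)=0$.
\end{proof}

\begin{remark}
Part (c) applies to $p(x)=3+\sin\bigl((1+\log^2|x|)^{1/4}\bigr)$, which has no limit at the origin or at infinity. For this exponent $|\log|Q||\,\avg{|a-a_Q|}{Q}$ is unbounded over the cubes centered at the origin, and so $1\notin A_{\pp}$; see \cite[Section~2]{Ler26b}. This is why we require $A_{\pp}\ne\emptyset$ in Theorem~\ref{thm:main}, and not $1\in A_{\pp}$.
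\end{remark}

Since the index depends only on the size of the differences of $\pp$, the class of exponents in Theorem~\ref{thm:main} has a stability property that is not visible from its definition.

\begin{theorem}
Suppose that Muckenhoupt's theorem holds for $p_1(\cdot)$ and $p_2(\cdot)$. If $\Theta:\R^2\to\R$ is Lipschitz and $p=\Theta(p_1,p_2)$ satisfies \eqref{eq:bounds}, then Muckenhoupt's theorem holds for $\pp$.
\end{theorem}
\begin{proof}
Indicate the exponent by a superscript. By the Cauchy--Schwarz inequality, $\Omega^{p}_Q(t)^2\le\Omega^{p_1}_Q(ct)\,\Omega^{p_2}_Q(ct)$ for some $c>0$. Hence $\delta(p)\le c\max\{\delta(p_1),\delta(p_2)\}=0$.
\end{proof}

In the other direction, a weight can compensate for only a limited amount of roughness.

\begin{theorem}
If $M$ is bounded on $L^{\pp}_w$ for some weight $w$, then there is $C$ such that
\[
\#\{Q\in\Qc:\avg{|a-a_Q|}{Q}>\varepsilon\}\le Ce^{C/\varepsilon},\qquad\varepsilon>0.
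\]
In particular, $\pp$ has vanishing mean oscillation.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:one-weight}, $N(t,C)\le Ce^t$ for some $C>1$. By \eqref{eq:Om2} and Jensen's inequality, each cube in question has $\Omega_Q(\varepsilon^{-1}\log C)>C$.
\end{proof}
For example, the exponent with a jump in \cite[Proposition~5.1]{GOR26} admits no weight for which $M$ is bounded.

\section{Failure of Muckenhoupt's theorem for exponents of small index}\label{sec:failure}
If $0<\delta(p)<1/\bar p$, then by Theorems~\ref{thm:main} and~\ref{thm:one-weight} the maximal operator is bounded for some weights in $A_{\pp}$ and unbounded for others. We show that this case occurs.

\begin{proposition}
For every $s>4$ there is a continuous exponent, equal to $2$ outside the unit ball, with $\bar p\le4$ and $0<\delta(p)\le1/s$.
\end{proposition}
\begin{proof}
Take integers $k_1\ge4$ and $k_{j+1}\ge2k_j$. Choose points $x_{j,i}$, $1\le i\le2^{k_j}$, on a coordinate axis so that all the balls $B(x_{j,i},4^{-k_j})$ are disjoint and lie in the unit ball. For $0<\theta\le1/4$, define
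\[
\varphi_j(x):=\sum_i\min\Bigl\{j,\log^+\frac{4^{-k_j}}{|x-x_{j,i}|}\Bigr\},\qquad
a:=\frac12+\theta\sum_{j\ge1}\frac{\varphi_j}{k_j}.
\]
The series converges uniformly, and $0\le a-1/2\le\theta$.

The function $\varphi_j$ has Lipschitz constant at most $8^{k_j}$. It is also uniformly in BMO: a cube of side length at most $4^{-k_j}$ meets boundedly many of its balls, and its averages over larger cubes are bounded. For $\ell:=\ell(Q)\le1/2$ it follows that
\[
\osc_Qa\lesssim\theta\sum_jk_j^{-1}\min\{1,8^{k_j}\ell\}\lesssim\frac{\theta}{\log(1/\ell)}.
\]
Let $h$ be a density that is a multiple of $(1+|x|)^{-2n}$. We need only consider cubes that meet the unit ball, and these have $t_Q(h)\lesssim1+|\log\ell|$. If $s\theta$ is small enough in terms of $n$, then $\Omega_Q(st_Q(h))\le4$ for $\ell\le1/2$, while for $\ell>1/2$ we have
\[
\Omega_Q(st_Q(h))\le1+C_n|Q|^{-1}e^{s\theta t_Q(h)}\lesssim1.
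\]
Lemma~\ref{lem:density} gives $\delta(p)\le1/s$.

Now let $Q$ be the cube circumscribed about $B(x_{j,i},4^{-k_j})$. We have $a-1/2=\theta j/k_j$ on a proportion $\simeq e^{-nj}$ of $Q$, and $a-1/2\le\theta/k_j$ on a proportion $\simeq1$. Thus $\Omega_{Q^*}(2nk_j/\theta)\gtrsim e^{nj}$. For every $C$ and all large $j$ we obtain $N(2nk_j/\theta,C)\ge2^{k_j}$. Therefore $\delta(p)\ge\theta\log2/(2n)>0$.
\end{proof}

\end{document}
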